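\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lm}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

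\begin{document}

\title[Multiplicative subgroups and affine couplings]{Dynamics of Multiplicative Subgroups of Fields and Affine Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup $\Gamma$ of the multiplicative group of a countable field $\bK$ acts on the Pontryagin dual of $(\bK,+)$, and a homomorphism $\rho$ from $\Gamma$ to the multiplicative group of another field gives a second such action. When $\Gamma=\bK^*$ and $\rho$ is an isomorphism, Bj\"orklund and Fish proved that a non-trivial invariant coupling exists only if $\rho$ is a finite twist of a field isomorphism. We remove all assumptions on $\rho$, and we allow any subgroup whose action is not mixing of all orders or, in positive characteristic, has zero entropy. Every invariant coupling is then an average of affine couplings, and a non-trivial one exists only if $\rho$ agrees with a field embedding up to roots of unity. In positive characteristic our hypothesis is also necessary, and for finitely generated fields of positive characteristic we classify disjointness completely.
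\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reconstructing fields from multiplicative subgroups}

An abstract multiplicative group says little about the field it comes from. The groups $\bQ^*$ and $\bF_3(t)^*$ are isomorphic, and $\bZ^2$ embeds in the multiplicative group of every field that is not algebraic over a finite field. Bj\"orklund and Fish \cite[Theorem 1.1]{BF} showed that, for the full multiplicative group, dynamics supplies the missing information. If $\rho:\bK^*\to\bL^*$ is an isomorphism between the multiplicative groups of two countably infinite fields, and the induced actions on the additive duals are not disjoint, then $w\rho$ extends to a field isomorphism for some homomorphism $w$ with finite image. Their work has since been applied to von Neumann algebras \cite{JX} and to difference sets \cite{GL}.

Their proof uses a classification of all invariant measures on both duals, and so it needs a very large acting group. As they point out \cite[Remark 1.5]{BF}, much less is needed for number fields, where Einsiedler and Lindenstrauss \cite{EL} classified disjointness already for groups of rank two. In positive characteristic, small subgroups give systems such as Ledrappier's \cite{Le}. Their measurable isomorphisms were studied in \cite{KS,BS,E}, and Einsiedler and Ward \cite{EW} proved disjointness in entropy rank or co-rank one when the non-expansive directions differ.

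We ask how small the acting group can be. In positive characteristic we find the exact answer.

\subsection{Disjointness versus twisted field embeddings}

Throughout, $\bK$ and $\bL$ are countable discrete fields, $\Gamma<\bK^*$ is an infinite subgroup, and $\rho:\Gamma\to\bL^*$ is an arbitrary homomorphism. We write $\bK_\Gamma$ for the subfield generated by $\Gamma$. The group $\Gamma$ acts on the additive duals $\widehat\bK$ and $\widehat\bL$ by
\begin{equation}\label{actions}
(\gamma\xi)(a)=\xi(\gamma a),\qquad (\gamma\eta)(b)=\eta(\rho(\gamma)b),
\end{equation}
preserving the Haar probability measures. Mixing and entropy always refer to these measures. A \textbf{coupling} is a probability measure on $\widehat\bK\times\widehat\bL$ with Haar marginals. The actions are \textbf{disjoint} if the product measure, called the \textbf{trivial coupling}, is the only $\Gamma$-invariant one.

A coupling is \textbf{affine} if it is the Haar measure on a coset of a closed subgroup; it need not be invariant. An \textbf{average of affine couplings} is the barycenter of a probability measure on the compact set of affine couplings. We say that $\rho$ is \textbf{additive on} $S\subset\Gamma$ if
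\[
\sum_i c_i\gamma_i=0\iff\sum_i c_i\rho(\gamma_i)=0
\]
for all finite families of $\gamma_i\in S$ and $c_i\in\bZ$. Upper Banach density is taken in the group $\Gamma$.

\begin{theorem}\label{Thm_main}
Suppose that at least one of the following holds:
\begin{itemize}
\item[(a)] the action $\Gamma\curvearrowright\widehat\bK$ is not mixing of all orders;
\item[(b)] $\Char(\bK)>0$ and the action $\Gamma\curvearrowright\widehat\bK$ has zero entropy.
\end{itemize}
Then, for every countable field $\bL$ and every homomorphism $\rho:\Gamma\to\bL^*$:
\begin{itemize}
\item[(i)] Every invariant coupling is an average of affine couplings.
\item[(ii)] The actions \eqref{actions} fail to be disjoint if and only if $\rho$ is additive on a set of positive upper Banach density.
\item[(iii)] If they are not disjoint, there is a homomorphism $w$ from $\Gamma$ to the roots of unity in $\overline\bL$ such that $w\rho$ extends to a field embedding $\kappa:\bK_\Gamma\to\overline\bL$.
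\item[(iv)] If $\bK_\Gamma$ and $\bL_{\rho(\Gamma)}$ are finitely generated fields, then the actions fail to be disjoint if and only if there is such a $w$ with finite image.
\end{itemize}
\end{theorem}

\begin{remark}
The proof is assembled in Section \ref{Sec:Main}. Condition (a) holds as soon as $\Gamma$ contains both $x$ and $1-x$ for infinitely many $x$, however sparse. Condition (b) holds for $\langle t,1+t\rangle<\bF_p(t)^*$, and for every subgroup of $\overline\bF_p^*$ with elements of infinitely many prime orders.
\end{remark}

\begin{remark}
The image of $w$ cannot always be finite. Let $\Gamma$ consist of the real numbers $x2^s$, where $x$ is a quotient of odd integers and $s\in\bZ[1/2]$, and put $\rho(x2^s)=e^{\pi is}x2^s$. Then (a) holds, because $\Gamma\supset\bQ^*$. By Eisenstein's criterion, the numbers $2^s$ with $0\le s<1$ are linearly independent over $\bQ$, and so are their images. Hence $\rho$ is additive on $S=\{x2^s:\lfloor s\rfloor\text{ even}\}$. Since $\Gamma=S\cup2S$, the actions are not disjoint. However, $w(2)=-1$ is forced, so $w(2^{1/2^n})$ has order $2^{n+1}$. The two generated fields are not even isomorphic, since only one of them contains $\sqrt{-2}$.
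\end{remark}

For subgroups of finite index this phenomenon disappears. The following corollary contains \cite[Theorem 1.1]{BF}.

\begin{corollary}\label{Cor_index}
Suppose that $\Gamma$ has finite index in $\bK^*$. The actions \eqref{actions} fail to be disjoint if and only if $w\rho$ extends to a field embedding $\kappa:\bK\to\bL$ for some homomorphism $w:\Gamma\to\bL^*$ with finite image. In that case the non-trivial ergodic invariant couplings are the measures
\[
\frac1{|w(\Gamma)|}\sum_{c\in w(\Gamma)}m_{W_{cb}^\perp},\qquad b\in\bL^*,\quad\text{where } W_b=\{(a,-b\kappa(a)):a\in\bK\}
\]
and $m$ denotes Haar measure. If $\rho(\Gamma)$ has finite index in $\bL^*$, then $\kappa$ is onto.
\end{corollary}

\subsection{A sharp dichotomy in positive characteristic}

Consider the following two properties of a multiplicative subgroup of a field:
\begin{itemize}
\item[(P1)] Multiplicatively independent elements are algebraically independent over the prime field.
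\item[(P2)] Only finitely many primes occur as orders of elements.
\end{itemize}

\begin{theorem}\label{Thm_sharp}
Suppose that $\Char(\bK)>0$. The action $\Gamma\curvearrowright\widehat\bK$ has positive entropy if and only if $\Gamma$ satisfies \textup{(P1)} and \textup{(P2)}. In that case the actions \eqref{actions} are not disjoint whenever $\rho$ is injective and $\rho(\Gamma)$ satisfies \textup{(P1)}, and there is such a $\rho$ with $\Char(\bL)=0$.
\end{theorem}

\begin{remark}
This is proved in Section \ref{Sec:Sharp}. When the characteristics differ, the only affine coupling is the trivial one, and $\rho$ is additive on no non-empty set. Thus, in positive characteristic, each of (i), (ii) and (iii) holds for all $(\bL,\rho)$ \emph{if and only if} the entropy is zero.
\end{remark}

\begin{corollary}\label{Cor_fg}
Let $\bK$ and $\bL$ be finitely generated fields of positive characteristic, and let $\rho$ be injective. The actions \eqref{actions} fail to be disjoint if and only if either
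\begin{itemize}
\item both $\Gamma$ and $\rho(\Gamma)$ satisfy \textup{(P1)}, or
\item the restriction of $\rho$ to some finite-index subgroup $\Lambda$ extends to a field isomorphism $\bK_\Lambda\to\bL_{\rho(\Lambda)}$.
\end{itemize}
\end{corollary}

\begin{proof}
A finitely generated field has finitely many roots of unity, so (P2) holds. If both groups satisfy (P1), apply Theorem \ref{Thm_sharp}. Otherwise, after exchanging the fields if necessary, (b) holds, and we apply parts (ii) and (iv) of Theorem \ref{Thm_main}.
\end{proof}

\begin{remark}
Passing to fraction fields, the corollary decides disjointness for any two mixing algebraic $\bZ^d$-actions on zero-dimensional groups that are defined by prime ideals, in every entropy rank. For example, the polynomials $1+u+v+cuv$ with $c\in\bF_p\setminus\{0,1\}$ have the same Newton polygon, so non-expansive directions do not distinguish the corresponding $\bZ^2$-actions. These actions are nevertheless pairwise disjoint, since no rescaling of $u$ and $v$ carries one of the curves to another.
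\end{remark}

\begin{remark}
Our results are incomplete in two respects. In characteristic zero we do not treat zero entropy actions that are mixing of all orders; by \cite{SW}, this leaves out the finitely generated groups. Also, in general we prove the algebraic condition in (iii) only to be necessary, and the exact criterion is the combinatorial one in (ii).
\end{remark}

The idea of transporting a failure of higher-order mixing across a coupling comes from \cite{BF}. In place of measure classification, we prove a zero-one law: after conditioning on information that is independent of each marginal, every Fourier coefficient of the coupling has modulus $0$ or $1$. Under (a), this comes from a single family of linear relations. For groups of roots of unity we use three-term relations between large subspaces instead. The passage from additivity on a dense set to a field embedding is algebraic, and is carried out in Appendix \ref{App}.

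\setcounter{tocdepth}{1}
\tableofcontents

\section{Affine couplings: Proof of Theorem \ref{Thm_main}}\label{Sec:Main}

\subsection{Notation}

Let $M$ be the ring $\bK\times\bL$, and let $Z=\widehat M$, with points $z=(\xi,\eta)$. An element $\gamma\in\Gamma$ acts on $M$ as multiplication by $(\gamma,\rho(\gamma))$. For a probability measure $\lambda$ on $Z$ and $q\in M$, put $\widehat\lambda(q)=\int z(q)\,d\lambda(z)$. Then $\lambda$ is a coupling if and only if $\widehat\lambda$ vanishes at the non-zero points of the \textbf{axes} $\bK\times\{0\}$ and $\{0\}\times\bL$. A coupling is affine if and only if $|\widehat\lambda|$ takes values in $\{0,1\}$. In that case $\{|\widehat\lambda|=1\}$ is a \textbf{graph}, by which we mean a subgroup of $M$ that meets both axes trivially.

For an invariant coupling, $\widehat\lambda(\gamma a,b)=\widehat\lambda(a,b)$ whenever $\gamma\in\ker\rho$, while $\sum_a|\widehat\lambda(a,b)|^2\le1$ by Bessel's inequality. So \emph{a non-trivial invariant coupling can exist only if $\ker\rho$ is finite}.

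We write $H$ for Shannon entropy and $I$ for mutual information. We will repeatedly use that
\begin{equation}\label{indep}
\sum_i I(\alpha_i;\beta)\le I((\alpha_i)_i;\beta)\le H(\beta)\qquad\text{if the $\alpha_i$ are independent.}
\end{equation}

Part (i) of Theorem \ref{Thm_main} rests on the next two results, proved in Sections \ref{Sec:Mix} and \ref{Sec:Roots}.

\begin{theorem}\label{Thm_mix}
If $\Gamma\curvearrowright\widehat\bK$ is not mixing of all orders, then every invariant coupling is an average of affine couplings.
\end{theorem}

\begin{theorem}\label{Thm_roots}
The same conclusion holds if $\Char(\bK)>0$ and $\Gamma$ does not satisfy \textup{(P2)}.
\end{theorem}

\subsection{Proof of Theorem \ref{Thm_main} assuming Theorems \ref{Thm_sharp}, \ref{Thm_mix}, \ref{Thm_roots} and \ref{Thm_alg}}

(i) Under (b), Theorem \ref{Thm_sharp} shows that (P1) or (P2) fails. If (P1) fails, there is a relation $\sum_jc_j\gamma_j=0$ with $c_j\in\bF_p^*$ in which all quotients $\gamma_i/\gamma_j$, $i\ne j$, have infinite order. Then $\sum_jc_j\gamma_j^{p^k}=0$ for all $k$, so (a) holds, as in \cite{Le}. Thus one of Theorems \ref{Thm_mix} and \ref{Thm_roots} always applies.

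(ii) Let $\lambda$ be a non-trivial invariant coupling, and choose $a,b\ne0$ with $\widehat\lambda(a,b)\neq0$. By (i), $\lambda$ is the barycenter of a random affine coupling $\nu$. Since $\Gamma$ is amenable, we may take the law of $\nu$ to be $\Gamma$-invariant. The random graph $W=\{|\widehat\nu|=1\}$ then has a $\Gamma$-invariant law, and
\begin{equation}\label{randomW}
\eps:=\bP((a,b)\in W)\ge|\widehat\lambda(a,b)|>0.
\end{equation}
The random set $S=\{\gamma:(\gamma a,\rho(\gamma)b)\in W\}$ has a translation-invariant law, and $\bP(1\in S)=\eps$. So it has positive upper Banach density with positive probability. Since $W$ is a graph, $\rho$ is additive on $S$.

Conversely, suppose that $\rho$ is additive on a set $S$ of positive upper Banach density. The points $(\gamma,\rho(\gamma))$, $\gamma\in S$, generate a graph $W$, and $\nu=m_{W^\perp}$ is a coupling with
\begin{equation}\label{seed}
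\widehat\nu\ge0\qquad\text{and}\qquad\widehat\nu(\gamma,\rho(\gamma))\ge\tfrac12\quad\text{for all }\gamma\in S.
\end{equation}
Average $\nu$ along a F\o lner sequence on which $S$ has positive density. Every limit point $\lambda$ is an invariant coupling with $\widehat\lambda(1,1)>0$.

(iii) Apply Theorem \ref{Thm_alg} to the random set $S$ constructed in (ii).

(iv) The values of $w$ are roots of unity in the field generated by $\kappa(\bK_\Gamma)$ and $\bL_{\rho(\Gamma)}$. This field is finitely generated, so it has finitely many of them. Conversely, if $w$ has finite image, then $\rho$ is additive on the finite-index subgroup $\ker w$. \qed

\subsection{Proof of Corollary \ref{Cor_index}}

We use the following result \cite[Lemmas 2.4 and 2.8]{BF}: if $\Lambda<\bK^*$ has finite index and $V$ is a countable $\bK$-vector space, then the ergodic $\Lambda$-invariant probability measures on $\widehat V$ are the $m_{W^\perp}$, where $W\le V$ is a linear subspace. Note also that $\bK_\Lambda=\bK$. Indeed, if $x\notin\bK_\Lambda$, then the elements $x+c$, $c\in\bK_\Lambda$, lie in distinct cosets of $\Lambda$.

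For infinitely many $x$, the elements $x$ and $1-x$ lie in two fixed cosets of $\Gamma$, so (a) holds. The ``if'' part follows from Theorem \ref{Thm_main}(ii).

Suppose that the actions are not disjoint. Let $W,W'$ be independent copies of the random graph in \eqref{randomW}, and let $D$ be the projection of $W\cap W'$ to $\bK$. The measure $\bE\,m_{D^\perp}$ on $\widehat\bK$ is $\Gamma$-invariant, and its Fourier coefficient at $a$ is at least $\eps^2$. By the quoted result it has an atom at the trivial character. So, with positive probability, $D$ has finite index in $\bK$, and then $W$ and $W'$ are infinite and commensurable.

By Fubini's theorem, some commensurability class of infinite subgroups has positive probability. Its stabilizer $\Lambda$ therefore has finite index in $\Gamma$. Fix a graph $W_o$ in this class. For any $\gamma_1,\dots,\gamma_n\in\Lambda$, there is a non-zero $q\in W_o$ with $\gamma_iq\in W_o$ for all $i$. It follows that $\rho$ is additive on $\Lambda$. Thus $\rho|_\Lambda$ extends to an embedding $\kappa:\bK\to\bL$, and $w=\kappa/\rho$ has finite image. If $\rho(\Gamma)$ has finite index, then $\kappa(\bK)=\bL_{\rho(\Lambda)}=\bL$.

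Finally, $\kappa$ makes $M$ a $\bK$-vector space on which $\Lambda$ acts by scalars. So an ergodic $\Gamma$-invariant measure is the average of the finitely many $\Gamma$-translates of some $m_{W^\perp}$, with $W$ a linear subspace. It is a coupling exactly when $W=\{0\}$ or $W=W_b$ with $b\in\bL^*$. Since $\gamma W_b=W_{b/w(\gamma)}$, the formula follows. \qed

\section{Failure of higher-order mixing: Proof of Theorem \ref{Thm_mix}}\label{Sec:Mix}

\subsection{Shapes and limit joinings}

Fix an invariant coupling $\lambda$. A \textbf{shape} is a sequence $(\gamma_{k,j})_{j\in J}$, $k\ge1$, of points of $\Gamma^J$, where $J$ is finite. It is \textbf{spread} if $\gamma_{k,i}/\gamma_{k,j}\to\infty$ for all $i\ne j$. It is \textbf{$\bK$-free} if, for each non-zero $c\in\bK^J$, we have $\sum_jc_j\gamma_{k,j}\ne0$ for all large $k$. We define \textbf{$\bL$-free} shapes in the same way using $\rho(\gamma_{k,j})$, and call a shape \textbf{free} if it has both properties. Testing multiple mixing on characters shows that (a) holds exactly when some spread shape is not $\bK$-free.

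A \textbf{limit joining} of a shape is a weak$^*$ limit point $\sigma$ of the laws of $(\gamma_{k,j}z)_{j\in J}$, where $z$ has law $\lambda$. We denote its coordinates by $z_j=(\xi_j,\eta_j)$. Since all marginals equal $\lambda$, the convergence extends to products of bounded measurable functions of the coordinates. If the shape is $\bL$-free, then the $\eta_j$ are independent under $\sigma$. In fact much more is true.

\begin{lemma}\label{Lemma_cube}
Let $\sigma$ be a limit joining of an $\bL$-free shape, and let $i\in J$. Then $\eta_i$ is independent of $(z_j)_{j\ne i}$. The same holds for $\xi_i$ if the shape is $\bK$-free.
\end{lemma}

\begin{lemma}\label{Lemma_Pi}
There is a $\Gamma$-invariant sub-$\sigma$-algebra $\Pi$ of $(Z,\lambda)$, independent of $\xi$ and independent of $\eta$, with the following property. Let $\sigma$ be a limit joining of a shape that becomes free when the index $i$ is deleted. Then, for all $f_j\in L^\infty(\lambda)$,
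\begin{equation}\label{relindep}
\bE_\sigma\Big[\prod_{j\ne i}f_j(z_j)\,\Big|\,\Pi^{\otimes J}\Big]=\prod_{j\ne i}\bE_\lambda[f_j\mid\Pi](z_j).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{Thm_mix} assuming Lemmas \ref{Lemma_cube} and \ref{Lemma_Pi}}

We may assume that $\lambda$ is non-trivial, so that $\ker\rho$ is finite. Spread shapes with $|J|\le2$ are then free. Choose a spread shape that is not free, with $|J|$ minimal. Then $|J|\ge3$, and deleting any index leaves a free shape.

Suppose that the shape is not $\bK$-free; the other case is symmetric. Along a subsequence we have $\sum_jc_j\gamma_{k,j}=0$, and all $c_j$ are non-zero by minimality. Under any limit joining of this subsequence, $\xi_i$ is a function of $(\xi_j)_{j\ne i}$. If the subsequence were $\bL$-free, Lemma \ref{Lemma_cube} would make $\eta_i$ independent of $\xi_i$, and $\lambda$ would be trivial. So along a further subsequence we also have $\sum_jd_j\rho(\gamma_{k,j})=0$, again with all $d_j$ non-zero.

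Let $\sigma$ be a limit joining of this last subsequence. The elements $e_j=(c_j,d_j)$ are units of $M$, and for every $q\in M$ and $i\in J$,
\[
\overline{z_i(e_iq)}=\prod_{j\ne i}z_j(e_jq)\qquad\sigma\text{-almost surely}.
\]
Put $\phi_j=\bE_\lambda[z(e_jq)\mid\Pi](z_j)$. We condition both sides on $\Pi^{\otimes J}$ and apply \eqref{relindep}, deleting an index other than $i$ for the left-hand side. This gives
\[
|\phi_i|=\prod_{j\ne i}|\phi_j|\qquad\text{for all }i\in J.
\]
Since $|\phi_j|\le1$, these moduli all equal one number $t$, and $t=t^{|J|-1}$. Hence $t\in\{0,1\}$.

As $q$ runs through $M$, so does $e_iq$. So almost every conditional measure of $\lambda$ over $\Pi$ has Fourier coefficients of modulus $0$ or $1$. These measures are couplings, because $\Pi$ is independent of $\xi$ and of $\eta$. \qed

\begin{remark}
Identities between Fourier coefficients that come from a three-term relation were used by Silberger \cite{Si} to study invariant measures for Ledrappier's system. Entropy arguments for pairwise independent joinings, related to the one below, appear in \cite{JR}. The term ``dual function'' is borrowed from \cite{HK}.
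\end{remark}

\subsection{Proof of Lemma \ref{Lemma_cube}}

We first construct $\Gamma$-invariant measures $\sigma_n$ on $Z^{J^n}$, with marginals $\lambda$, such that the $\eta_\omega$, $\omega\in J^n$, are independent and every axis-parallel line in $J^n$ has law $\sigma$. Put $\sigma_0=\lambda$. Given $(z_\omega)$ with law $\sigma_n$, let $\sigma_{n+1}$ be a limit point of the laws of $(\gamma_{k,j}z_\omega)_{(\omega,j)}$, along the subsequence that defines $\sigma$. Lines in the new direction have law $\sigma$ by definition, and the other lines do by invariance. The new $\eta$-coordinates form independent blocks indexed by $\omega$. Within each block they are independent because the shape is $\bL$-free.

Let $g$ and $h$ be finite-valued measurable functions on $Z$ and $\widehat\bL$, and put
\[
c=I_\sigma\big(h(\eta_i);(g(z_j))_{j\ne i}\big).
\]
Say that a set $A\subset J^n$ \emph{covers} $\omega$ if, for some $l$ with $\omega_l=i$, all other points on the line through $\omega$ in direction $l$ belong to $A$. By \eqref{indep},
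\[
c\cdot\#\{\omega\text{ covered by }A\}\le\sum_\omega I\big(h(\eta_\omega);(g(z_{\omega'}))_{\omega'\in A}\big)\le|A|\,H_\lambda(g).
\]
Now let $A$ contain each point independently with probability $\delta$. Taking expectations and dividing by $|J|^n$, we get
\[
c\,\Big(1-\big(1-\delta^{|J|-1}/|J|\big)^n\Big)\le\delta H_\lambda(g).
\]
Letting $n\to\infty$ and then $\delta\to0$ gives $c=0$. The proof for $\xi_i$ is the same. \qed

\subsection{Proof of Lemma \ref{Lemma_Pi}}

Call a sequence $G_k=\prod_jf_j\circ\gamma_{k,j}$, with $f_j\in L^\infty(\lambda)$, \emph{admissible} if the shape $(1,(\gamma_{k,j})_j)$ is free. The empty product is allowed. A \textbf{dual function} is a weak limit in $L^2(\lambda)$ of an admissible sequence. We claim:
\begin{itemize}
\item[$(*)$] If $(G_k)$ is admissible, $D$ is a dual function, and $(\beta_k)$ is any sequence in $\Gamma$, then every weak limit point of $G_k\cdot(D\circ\beta_k)$ is a dual function.
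\end{itemize}
Write $D$ as the limit of an admissible sequence $G'_l=\prod_{j'}f'_{j'}\circ\gamma'_{l,j'}$, and consider the tuples
\[
\big(1,(\gamma_{k,j})_j,(\beta_k\gamma'_{l,j'})_{j'}\big).
\]
Fix $k$, and a linear form over $\bK$ with a non-zero coefficient in the last block. On this tuple it equals a non-zero linear form in $(1,(\gamma'_{l,j'})_{j'})$, so it does not vanish for large $l$. The same applies over $\bL$. There are countably many forms, and those not involving the last block are handled by the admissibility of $(G_k)$. So $G_k\cdot(G'_{l(k)}\circ\beta_k)$ is admissible if $l(k)$ grows fast enough. Increasing $l(k)$ further, we may also arrange that its difference from $G_k\cdot(D\circ\beta_k)$ tends weakly to zero. This proves $(*)$.

Let $\Pi$ be generated by the dual functions. They are closed under conjugation and under $\Gamma$, and by $(*)$ with $\beta_k=1$ also under products. So $\Pi$ is invariant, and their span is dense in $L^2(\Pi)$. By Lemma \ref{Lemma_cube}, a dual function is uncorrelated with every bounded function of $\xi$ and with every bounded function of $\eta$. Thus $\Pi$ is independent of each.

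To prove \eqref{relindep}, integrate both sides against $\prod_{j\in J}h_j(z_j)$ with $h_j\in L^\infty(\Pi)$, and absorb $h_j$ into $f_j$ for $j\ne i$. By telescoping and density, it suffices to show that
\[
\int D(z_i)\prod_{j\ne i}f_j(z_j)\,d\sigma=0
\]
when $D$ is a dual function and $\bE[f_{j_o}\mid\Pi]=0$ for some $j_o\ne i$. Dividing the shape by $\gamma_{k,j_o}$ does not change $\sigma$. By $(*)$, the integral then equals $\int f_{j_o}D'\,d\lambda$ for a dual function $D'$, and this is zero. \qed

\section{Groups of roots of unity: Proof of Theorem \ref{Thm_roots}}\label{Sec:Roots}

\subsection{Three lemmas}

Let $p=\Char(\bK)$. Fix a non-trivial invariant coupling $\lambda$, and $a,b\ne0$ with $\widehat\lambda(a,b)\ne0$. Choose distinct odd primes $\ell_1,\ell_2,\ldots$ that occur as orders in $\Gamma$ and do not divide $|\ker\rho|$. Let $T_n<\Gamma$ be the subgroup of order $\ell_1\cdots\ell_n$, and let $T=\bigcup_nT_n$. If the order of $G<T$ has $j\ge1$ prime factors, then
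\begin{equation}\label{degree}
[\bF_p(G):\bF_p]\le\operatorname{lcm}\{\ell_i-1:\ell_i\text{ divides }|G|\}\le2^{1-j}\varphi(|G|),
\end{equation}
where $\varphi$ is Euler's function.

This forces $\Char(\bL)>0$. Otherwise, $\varphi(|T_n|)$ of the variables $\eta(\rho(\gamma)b)$, $\gamma\in T_n$, would be independent. We could then apply \eqref{indep} with $\beta$ the restriction of $\xi$ to $\bF_p(T_n)a$. This would give $I(\xi(a);\eta(b))\le2^{1-n}\log p$ for all $n$, contradicting $\widehat\lambda(a,b)\neq0$.

Let $k_n\subset\bK$ and $k_n'\subset\bL$ be the finite fields generated by $T_n$ and $\rho(T_n)$, and let $k$ and $k'$ be their unions. For a finite set $F\subset T$, let $r_n(F)$ be the rank of $F$ over $k_n$, and let $r'_n(F)$ be the rank of $\rho(F)$ over $k_n'$.

A \textbf{frame} is a list $e_1,\dots,e_s$ of points on the axes of $M$, such that those in $\bK$ are linearly independent over $k$ and those in $\bL$ are linearly independent over $k'$. Put $M^i=ke_i$ and $N^i=k_ne_i$ for the former, and $M^i=k'e_i$ and $N^i=k_n'e_i$ for the latter. A finite subgroup is \textbf{split} if it has the form $U=\bigoplus_iU^i$ with $U^i<M^i$. Examples, which depend on $n$, are
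\[
N=\bigoplus_iN^i\qquad\text{and}\qquad U_F=\sum_{\gamma\in F}\gamma N.
\]
We write $H(U)$ for the entropy of $z|_U$ under $\lambda$, and similarly for conditional entropy.

\begin{lemma}\label{Lemma_tight}
For every frame there are constants $h_1,\dots,h_s$ and a sequence $\delta_n\to0$ such that
\[
f(U):=H(U)-\sum_ih_i\log|U^i|
\]
is non-negative on split subgroups, and $f(U_F)\le\delta_n\log|U_F|$ for all finite $F\subset T$. Moreover, $\log|k_n'|/\log|k_n|$ has a finite positive limit, and $r_n'(F)/r_n(F)\to1$ uniformly over non-empty $F$.
\end{lemma}

\begin{lemma}\label{Lemma_triple}
Let $\bF$ be a finite field, let $G<\overline\bF^*$ be finite, and put $D=[\bF(G):\bF]$. Suppose that $G\cap\bF=\{1\}$ and $|G|\ge512D$. Then there are $F_0,F_1,F_2\subset G$ such that $F_0$ is linearly independent over $\bF$, $|F_0|\ge2^{-16}D$, and the $\bF$-linear spans satisfy
\[
\langle F_0\rangle\cap\langle F_1\rangle=\langle F_0\rangle\cap\langle F_2\rangle=\{0\},\qquad\langle F_0\rangle\subset\langle F_1\rangle+\langle F_2\rangle.
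\]
\end{lemma}

\begin{lemma}\label{Lemma_BSG}
For every integer $J\ge1$ there is a constant $C_J$ with the following property. Let $v_1,v_2$ be random characters of a finite abelian group $U$, let $u=v_1v_2$, and let $\Theta$ be a finite-valued random variable with
\[
I(u;\Theta,v_1)\le t,\qquad I(u;\Theta,v_2)\le t,\qquad I(v_1;v_2\mid\Theta)\le t.
\]
Then, for every probability measure $\pi$ on $U$, there is a finite-valued random variable $\Xi$, on an extension of the probability space, such that $I(u;\Xi)\le C_Jt$ and
\[
\sum_{q\in U}\pi(q)\,\bE[\phi_q(1-\phi_q)]\le2J^{-1/2},\qquad\text{where }\phi_q=|\bE[u(q)\mid\Xi]|^2.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{Thm_roots} assuming the lemmas}

Fix a non-empty finite set $A\subset M$ and an integer $J$. Choose a frame such that $A\subset N$ for large $n$. All asymptotic notation refers to $n\to\infty$.

Let $G<T$ have order a product of ten primes that do not divide $|k_n|-1$. By \eqref{degree}, Lemma \ref{Lemma_triple} applies with $\bF=k_n$ and gives sets $F_0,F_1,F_2$. Put $d=|F_0|$ and $\Delta=d\log|k_n|$. By Lemma \ref{Lemma_tight}, we have $r'_n(F)=r_n(F)+o(d)$ for all $F\subset G$. We delete $o(d)$ elements from $F_0$ so that $\rho(F_0)$ becomes independent over $k'_n$. We then add $o(d)$ elements of $F_0$ to $F_1$, so that $\rho(F_0)$ lies in the $k_n'$-span of $\rho(F_1\cup F_2)$. The groups $U_j=U_{F_j}$ now satisfy
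\[
U_0\subset U_1+U_2,\qquad\log|U_0\cap U_1|+\log|U_0\cap U_2|=o(\Delta),\qquad f(U_j)=o(\Delta).
\]
Sums and intersections of split subgroups are split. Hence, for split $U$ and $U'$,
\begin{equation}\label{modular}
\begin{split}
I\big(z|_U;z|_{U'}\,\big|\,z|_{U\cap U'}\big)&=f(U)+f(U')-f(U+U')-f(U\cap U')\\
&\le f(U)+f(U').
\end{split}
\end{equation}
Each $M^i$ is a vector space over a prime field, so there are homomorphisms $\alpha_j:U_0\to U_j$, $j=1,2$, with $\alpha_1+\alpha_2=\mathrm{id}$. Put
\[
u=z|_{U_0},\qquad v_j=z\circ\alpha_j,\qquad\Theta=z|_{U_1\cap U_2}.
\]
The pair $(\Theta,v_j)$ is a function of $z|_{U_j}$. So, by \eqref{modular}, the hypotheses of Lemma \ref{Lemma_BSG} hold with $t=o(\Delta)$.

Let $\gamma=\gamma_o\tau$, with $(\gamma_o,\tau)$ uniform on $F_0\times T_n$, and let $\pi$ be the law of $\gamma q$ for an independent uniform $q\in A$. Take $\Xi$ from Lemma \ref{Lemma_BSG}, with $\gamma$ independent of $(z,\Xi)$. Let $\nu$ be the conditional law of $\gamma z$ given $(\gamma,\Xi)$. Then $\bE\nu=\lambda$ by invariance, and
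\begin{equation}\label{almost01}
\sum_{q\in A}\bE\big[|\widehat\nu(q)|^2(1-|\widehat\nu(q)|^2)\big]\le2|A|J^{-1/2}.
\end{equation}

Next, let $q\in A$ be a non-zero point of the first axis, and let $B\subset T_n$ be an $\bF_p$-basis of $k_n$. For each $\tau\in T_n$, the variables $u(\gamma_o\tau\beta q)$ with $\gamma_o\in F_0$ and $\beta\in B$ are independent and have mean zero. Their number is comparable to $\Delta$, and by \eqref{indep} their mutual informations with $\Xi$ sum to $o(\Delta)$. Averaging over $\tau$ and using Pinsker's inequality, we get
\begin{equation}\label{almostcoupling}
\bE|\widehat\nu(q)|^2=o(1).
\end{equation}
The same argument applies on the second axis.

Finally, let $A$ exhaust $M$, each time choosing first $J$ and then $n$ large. By \eqref{almost01} and \eqref{almostcoupling}, every weak$^*$ limit of the laws of $\nu$ is carried by affine couplings. Its barycenter is $\lambda$. \qed

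\subsection{Proof of Lemma \ref{Lemma_tight}}

Write $M^{<i}=\bigoplus_{j<i}M^j$, and likewise for split subgroups. Put
\[
h_i=\inf\big\{H(U\mid M^{<i})/\log|U|\ :\ \{0\}\ne U<M^i\text{ finite}\big\}.
\]
The chain rule gives $f\ge0$. For the upper bound we use a minimization argument in the style of Hamidoune \cite{Ha}. Fix $\delta>0$, and define
\[
g(U)=H(U\mid N^{<i})-(h_i+\delta)\log|U|,\qquad U<N^i.
\]
By martingale convergence, $g$ has a negative minimum for large $n$. It is $T_n$-invariant and satisfies $g(U+U')+g(U\cap U')\le g(U)+g(U')$. Hence the sum of all minimizers is a non-zero $T_n$-invariant minimizer, and so it equals $N^i$. Therefore
\[
H(N^i\mid N^{<i})\le(h_i+\delta)\log|N^i|.
\]
The group $U_F^i$ is a direct sum of some of the lines $\gamma N^i$, $\gamma\in F$, and $U_F^{<i}$ contains every $\gamma N^{<i}$ with $\gamma\in F$. Subadditivity and invariance give $H(U_F^i\mid U_F^{<i})\le(h_i+\delta)\log|U_F^i|$. Summing over $i$ proves the first assertion.

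For the second, put $x=r_n(F)\log|k_n|$ and $y=r'_n(F)\log|k_n'|$. For the frame $(0,b),(a,0)$ we have $h_1=1$ and $h_2=1-\alpha$, where $\alpha>0$ because $\xi(a)$ is not independent of $\eta(b)$. So $H(U_F)=x+y-\alpha x+o(x+y)$, uniformly in $F$. The reversed frame gives $H(U_F)=x+y-\beta y+o(x+y)$ with $\beta>0$. Thus $y/x\to\alpha/\beta$ uniformly in $F$. Comparing with $F=\{1\}$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{Lemma_triple}}

Let $\zeta$ generate $G$. Put $m=\max(1,\lfloor D/64\rfloor)$, so that $D\le128m$, and let $B=\{1,\zeta,\dots,\zeta^{m-1}\}$. Consider the symmetric set
\[
\Sigma=\{\gamma\in G:\gamma\langle B\rangle\cap\langle B\rangle\ne\{0\}\}.
\]
Its elements are values at $\zeta$ of rational functions over $\bF$ of degree less than $m$. We claim that $G$ has $256$ elements whose pairwise quotients avoid $\Sigma$.

If $\Sigma\subset\{\zeta^j:|j|<m\}$, then $|G|>256|\Sigma|$ and we choose them greedily. Otherwise, since $G\cap\bF=\{1\}$, one of these rational functions is not of the form $cX^j$. In particular $m\ge2$, so $64m\le D$. Removing a power of $X$ from this function and raising it to a suitable power, we obtain $R\in\bF(X)$ with no zero or pole at $0$, such that $m\le\deg R<2m$ and $R(\zeta)\in G$.

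For $(i,j)\neq(0,0)$ with $|i|,|j|\le15$, the degree of $X^{im}R^j$ lies between $m$ and $45m$. Its value at $\zeta$ cannot lie in $\Sigma$, since cross-multiplying would give a non-zero polynomial of degree less than $46m\le D$ vanishing at $\zeta$. So the elements $\zeta^{im}R(\zeta)^j$, $0\le i,j\le15$, prove the claim.

We thus have translates $B_1,\dots,B_{256}$ of $B$ whose spans $V_j$ meet pairwise trivially. Write $V_{<j}=V_1+\dots+V_{j-1}$. Since $D\le128m$, some $j$ satisfies $\dim(V_j\cap V_{<j})\ge m/2$. Hence, for some $i<j$, the spaces
\[
V'=V_j\cap(V_{<i}+V_i)\qquad\text{and}\qquad V''=V_j\cap V_{<i}
\]
differ in dimension by at least $m/512\ge2^{-16}D$. Choose $C\subset B_j$ and then $F_0\subset B_j$ so that
\[
V_j=V'\oplus\langle C\rangle=V''\oplus\langle C\rangle\oplus\langle F_0\rangle.
\]
Put $F_1=C\cup B_1\cup\dots\cup B_{i-1}$ and $F_2=C\cup B_i$. Then $\langle F_1\rangle\cap V_j=V''\oplus\langle C\rangle$ and $\langle F_2\rangle\cap V_j=\langle C\rangle$, while $\langle F_1\rangle+\langle F_2\rangle\supset V_j$. \qed

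\subsection{Proof of Lemma \ref{Lemma_BSG}}

The first step is the entropic Balog--Szemer\'edi--Gowers argument of Tao \cite{T}. Put $\Theta'=(\Theta,v_2)$, and let $u,u_1,u_2,\ldots$ be conditionally independent and identically distributed given $\Theta'$. Write $H_*$ for entropy conditional on $\Theta$, and put $h=H_*(u\mid v_2)=H_*(v_1\mid v_2)$. The hypotheses give
\[
H_*(u)\le h+t,\qquad H_*(v_1)\le h+t,\qquad H_*(v_2)\ge H_*(u\mid v_1)\ge h-t.
\]
With $v_1'=u_1/v_2$ we have $u/u_1=v_1/v_1'$. By submodularity,
\begin{align*}
H_*(u/u_1)&\le H_*(u,u_1)+H_*(v_1,v_1')-H_*(u,u_1,v_2)\\
&\le4(h+t)-(3h-t)=h+5t.
\end{align*}
Hence $I(u;u/u_1\mid\Theta')\le5t$. Put $\Xi_l=(\Theta',u/u_1,\dots,u/u_l)$. The quotients are independent given $(u,\Theta')$, so
\begin{equation}\label{cheap}
I(u;\Xi_l)\le(1+5l)t.
\end{equation}

Fix $q\in U$. Write $\bE[u(q)\mid\Xi_l]=g_l(\Xi_l)$ and $c_l=\bE[|g_l(\Xi_l)|^2\mid\Theta']$. Then $c_l\in[0,1]$ is non-decreasing in $l$. Put $l'=J(l+1)$, and divide $u_1,\dots,u_{l'}$ into $J$ blocks of length $l+1$. To a block $(\tilde u_0,\dots,\tilde u_l)$ attach the variable
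\[
\overline{\tilde u_0(q)}\;g_l(\Theta',\tilde u_0/\tilde u_1,\dots,\tilde u_0/\tilde u_l).
\]
Given $\Theta'$, these $J$ variables are independent, bounded by $1$, and have mean $c_l$. If $\mu$ denotes their average, then $u(q)\mu$ is a function of $\Xi_{l'}$. Conditional expectation minimizes the mean square error, so
\[
c_l^2(1-c_{l'})\le\bE\big[|c_lu(q)-u(q)\mu|^2\,\big|\,\Theta'\big]\le1/J.
\]
For $\Xi=\Xi_{l'}$, concavity now gives
\[
\bE[\phi_q(1-\phi_q)\mid\Theta']\le c_{l'}(1-c_{l'})\le c_{l'}-c_l+J^{-1/2}.
\]
Start from $l=0$ and iterate $l\mapsto l'$ a total of $J$ times. At some step, the $\pi$-average of $\bE(c_{l'}-c_l)$ is at most $1/J$. Together with \eqref{cheap}, this proves the lemma. \qed

\section{Positive entropy: Proof of Theorem \ref{Thm_sharp}}\label{Sec:Sharp}

Suppose first that (P1) or (P2) fails. Then there are finite sets $E\subset\Gamma$ for which $\dim_{\bF_p}\langle E\rangle/|E|$ is arbitrarily small. In the first case, take the box of side $n$ in $d$ multiplicatively independent but algebraically dependent elements; its span has dimension $O(n^{d-1})$. In the second case, use \eqref{degree}. The entropy of a finite partition $\mathcal P$ under an amenable group is at most $H(\bigvee_{\gamma\in E}\gamma^{-1}\mathcal P)/|E|$ for every $E$. So each partition given by some $\xi(a)$ has zero entropy, and these partitions generate.

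Now consider a group satisfying (P1) and (P2), in any characteristic, with torsion subgroup $T$. We claim that, for some finite $T_o<T$, \emph{elements in distinct cosets of $T_o$ are linearly independent over the prime field}. By (P1), a linear relation splits into relations supported on cosets of $T$. Every finite subset of $T$ lies in a cyclic group. So it suffices to find a finite $T_o$, and a field containing it, over which the degree of each $\zeta\in T$ equals the order of $\zeta$ modulo $T_o$.

In characteristic zero, let $T_o$ be generated by the elements of prime order, and take the field $\bQ(T_o)$. In characteristic $p$, choose a power $Q$ of $p$ such that $Q-1$ is divisible by every prime $\ell$ occurring in $T$, and by $4$ if $2$ occurs. For these primes, the $\ell$-adic valuations of $Q^e-1$ and $e(Q-1)$ agree for all $e\ge1$. So the field $\bF_Q$ and the group $T_o=T\cap\bF_Q$ work. This proves the claim, which persists when $T_o$ is enlarged.

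A transversal $S$ for $\Gamma/T_o$ has density $1/|T_o|$ along every F\o lner sequence, and the variables $\xi(\gamma)$, $\gamma\in S$, are independent. So the entropy is at least $(\log p)/|T_o|$.

Suppose in addition that $\rho$ is injective and that $\rho(\Gamma)$ satisfies (P1). Enlarging $T_o$, we may assume that $\rho(S)$ is also linearly independent. Then each Riesz product
\[
\prod_{\gamma\in F}\Big(1+\operatorname{Re}\big(\xi(\gamma)\eta(\rho(\gamma))\big)\Big),\qquad F\subset S\text{ finite},
\]
is the density of a coupling. A limit point $\nu$ as $F\uparrow S$ satisfies \eqref{seed}. Averaging it as in Section \ref{Sec:Main} gives a non-trivial invariant coupling.

It remains to construct such a $\rho$ in characteristic zero. Embed $T$ in $\bC^*$, and send a maximal multiplicatively independent subset of $\Gamma$ to algebraically independent complex numbers. Since $\bC^*$ is divisible, this extends to a homomorphism on $\Gamma$. Every element has a positive power in the free group generated by the chosen subset, so the extension is injective and its image satisfies (P1). Let $\bL$ be the field generated by this image. \qed

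\appendix

\section{Field embeddings from additivity on dense sets}\label{App}

The following theorem requires neither (a) nor (b).

\begin{theorem}\label{Thm_alg}
Let $S$ be a random subset of $\Gamma$ with translation-invariant law, such that $\eps=\bP(1\in S)>0$ and $\rho$ is almost surely additive on $S$. Then there is a homomorphism $w$ from $\Gamma$ to the roots of unity in $\overline\bL$ such that $w\rho$ extends to a field embedding $\bK_\Gamma\to\overline\bL$.
\end{theorem}

Additivity on a non-empty set forces $\bK$ and $\bL$ to have the same prime field $\bF$. Suppose that $\Gamma$ is finitely generated. We view the group algebra $\overline\bF[\Gamma]$ as the ring of regular functions on $\bG=\Hom(\Gamma,\overline\bF^*)$. Let $V_1,V_2\subset\bG$ be the zero sets of the kernels of the natural maps $\bF[\Gamma]\to\bK$ and $\bF[\Gamma]\to\bL$. The irreducible components of each $V_i$ are Galois conjugate.

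\begin{proposition}\label{Prop_torsion}
In the setting of Theorem \ref{Thm_alg}, suppose that $\Gamma\cong\bZ^d$. Then some component of $V_1$ is the translate of a component of $V_2$ by a torsion point of $\bG$.
\end{proposition}

\subsection{Proof of Theorem \ref{Thm_alg} assuming Proposition \ref{Prop_torsion}}

Let $\mu$ be the group of roots of unity in $\overline\bF\subset\overline\bL$. For a finitely generated $\Gamma'<\Gamma$, let $\cE(\Gamma')$ be the set of $w\in\Hom(\Gamma',\mu)$ for which $w\rho$ extends to an embedding of $\bK_{\Gamma'}$.

This set is non-empty. Indeed, apply the proposition to a torsion-free finite-index subgroup $\Gamma''<\Gamma'$ and to $S\cap\Gamma''$. If the torsion point has order $n$, then $\rho$ is additive on the group $\Lambda$ of $n$-th powers in $\Gamma''$. So $\rho|_\Lambda$ extends to $\bK_\Lambda$, and further to an embedding $\kappa$ of the algebraic extension $\bK_{\Gamma'}$ into $\overline\bL$. Then $\kappa/\rho\in\cE(\Gamma')$.

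Now form $V_1$ and $V_2$ for the group $\Gamma'$. They have the same dimension, by the previous paragraph. Let $V$ be the component of $V_2$ of which $\rho$ is a generic point. Then $w\in\cE(\Gamma')$ exactly when $wV$ is a component of $V_1$. The stabilizer of $V$ is an algebraic subgroup, so $\cE(\Gamma')$ is a finite union of cosets of a group of the form $\Hom(\Gamma'/\Gamma_o,\mu)$. Such sets are Zariski closed in $\Hom(\Gamma',\mu)$. Since $\mu$ is divisible, restriction to a subgroup of $\Gamma'$ maps them onto sets of the same kind.

Exhaust $\Gamma$ by finitely generated groups $\Gamma_1<\Gamma_2<\cdots$. For each $i$, the images of $\cE(\Gamma_j)$ in $\cE(\Gamma_i)$ form a decreasing sequence of non-empty closed sets, which must stabilize. Hence $\varprojlim\cE(\Gamma_j)\ne\emptyset$. \qed

\subsection{Rank functions}

From now on $\Gamma\cong\bZ^d$. A \textbf{family} $\cU$ is a finite list of elements $u_i\otimes\gamma_i$, where $\gamma_i\in\Gamma$ and the $u_i$ lie in some $\overline\bF^{\,n}$. We regard its members as vector-valued functions on $\bG$. For a closed subset $Y\subset\bG$, let $\rk_Y(\cU)$ be the dimension of the span of their restrictions to $Y$. Translating $Y$ multiplies each member by a non-zero scalar, so it does not change $\rk_Y$. The box $E_N=[-N,N]^d\subset\Gamma$ is a family with $n=1$, and $\rk_Y(E_N)\asymp N^{\dim Y}$.

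For $Y\subset Y'$, we say that $Y$ \textbf{controls} $Y'$ if, almost surely, every element of $\overline\bF[\Gamma]$ that is supported in $S$ and vanishes on $Y$ also vanishes on $Y'$. This implies
\begin{equation}\label{rankineq}
\rk_Y\ge\eps\rk_{Y'}.
\end{equation}
Indeed, if a family is independent on $Y'$, then its members with $\gamma_i\in S$ are independent on $Y$, and we take expectations.

A \textbf{class} $\cO$ is the set of all translates of an irreducible subvariety. Let $n_\cO(Y)$ be the number of components of $Y$ that lie in $\cO$.

\begin{lemma}\label{Lemma_Frob}
Let $\bF=\bF_p$. Every non-empty finite set of classes contains a class $\cO$ with the following property. If all components of $Y$ and $Y'$ lie in these classes, and $\rk_Y\ge c\rk_{Y'}$, then $n_\cO(Y)\ge c\,n_\cO(Y')$.
\end{lemma}

When $\bF=\bQ$, we fix a place of $\overline\bQ$ above each prime $p$, and denote reduction at this place by a subscript $p$.

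\begin{lemma}\label{Lemma_reduce}
Let $\bF=\bQ$. Suppose that $Y$ controls $Y'$, and that all their components have the same dimension $r$. Then $\rk_{Y_p}\ge\frac\eps2\rk_{Y'_p}$ for all large $p$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop_torsion} assuming Lemmas \ref{Lemma_Frob} and \ref{Lemma_reduce}]
By additivity and extension of scalars, a function supported in $S$ vanishes on $V_1$ if and only if it vanishes on $V_2$. Translation by $\bG$ preserves supports, so
\begin{equation}\label{exchange}
P|_{tV_1}=0\iff P|_{tV_2}=0\qquad\text{for all $t\in\bG$ and all $P$ supported in $S$}.
\end{equation}
In particular each $V_i$ controls $V_1\cup V_2$, and $\dim V_1=\dim V_2$ by \eqref{rankineq}. If $\bF=\bF_p$, then Lemma \ref{Lemma_Frob} gives a class containing a component of $V_1$ and a component of $V_2$. This suffices, since every point of $\bG$ is torsion.

Now let $\bF=\bQ$, and suppose that the proposition fails. For each class $\cO$ containing a component of $V_1\cup V_2$, we construct sets $Y\subset Y'$, with all components in such classes, for which
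\begin{equation}\label{toofew}
Y\text{ controls }Y'\qquad\text{and}\qquad n_\cO(Y)<\tfrac\eps2\,n_\cO(Y').
\end{equation}
Identify $\cO$ with the quotient of $\bG$ by the stabilizer of one of its members. Let $A_i\subset\cO$ be the set of components of $V_i$ in $\cO$, and let $G$ be the group generated by $A=A_1\cup A_2$. Torsion points of the quotient lift to torsion points of $\bG$, so $A_1A_2^{-1}$ contains no torsion element. Hence some homomorphism $\psi:G\to\bZ$ satisfies $\psi(A_1)\cap\psi(A_2)=\emptyset$. Let $a$ maximize $\psi$ on $A$. By symmetry we may assume that $a\in A_2$.

Choose a finite $B\subset G$ with $|BA|<(1+\eps/2)|B|$, and a lift $\tilde b\in\bG$ of each $b\in B$. Let $Y'=\bigcup_b\tilde b(V_1\cup V_2)$, and let $Y$ be the union of the components of $Y'$ that do not belong to $Ba$. The inequality in \eqref{toofew} holds by the choice of $B$.

Let $P$ be supported in $S$ and vanish on $Y$. Every component of $\tilde bV_1$ either lies in $Y$ or equals $b'a$ for some $b'\in B$ with $\psi(b')<\psi(b)$. By \eqref{exchange} and induction on $\psi(b)$, the function $P$ vanishes on every $ba$. This proves \eqref{toofew}.

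Only finitely many components occur in these constructions. For large $p$, their reductions are irreducible and distinct. Two of the reductions are translates exactly when the original components are, since this is a first-order condition. Lemma \ref{Lemma_reduce} and \eqref{toofew} now contradict Lemma \ref{Lemma_Frob} for the reduced classes.
\end{proof}

\subsection{Proof of Lemma \ref{Lemma_Frob}}

\emph{Step 1: the rank function determines the class.} Let $V$ and $V'$ be irreducible, and suppose that no translate of $V$ lies in $V'$. The functions $t\mapsto P(tv)$, where $P|_{V'}=0$ and $v\in V$, have no common zero, and their linear span is an ideal. By the Nullstellensatz, $1=\sum_{j=1}^nP_j(tv_j)$ for some such $P_j$ and $v_j$.

Write $(P_1,\dots,P_n)=\sum_\gamma u_\gamma\otimes\gamma$, and consider the family $(u_\gamma\otimes\gamma)$. It sums to zero on $V'$, so deleting the member with $\gamma=1$ does not change $\rk_{V'}$. On the other hand, the functional $(g_j)\mapsto\sum_jg_j(v_j)$ equals $1$ on that member and $0$ on all others. So the deletion lowers $\rk_V$, and $\rk_V\ne\rk_{V'}$. By symmetry, varieties with equal rank functions are translates of each other.

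Choose $\cO$ so that its rank function is maximal among the given classes for the pointwise order, and fix $V\in\cO$. For $V'$ in any other given class, there is then a family $\cU_{V'}$ with $\rk_{V'}(\cU_{V'})<\rk_V(\cU_{V'})$. Passing to a subfamily, we may assume that $\cU_{V'}$ is independent on $V$.

\smallskip
\emph{Step 2: a tensor power trick.} Let two families $\cU=(u_i\otimes\gamma_i)$ and $\cU'=(u_j'\otimes\gamma_j')$ and an irreducible variety $X$ be defined over $\bF_Q$. For a power $q$ of $Q$, put
\[
\cU*\cU'=\big((u_i\otimes u'_j)\otimes\gamma_i(\gamma_j')^q\big)_{i,j}.
\]
We claim that, for all large $q$,
\begin{equation}\label{mult}
\rk_X(\cU*\cU')=\rk_X(\cU)\rk_X(\cU').
\end{equation}
Let $A$ and $A'$ be the $\bF_Q$-spans of the $\gamma_i$ and of the $\gamma'_j$ in the function field $F=\bF_Q(X)$. The subfields $F^q$ of $q$-th powers decrease to $\bF_Q$, because $X$ is geometrically irreducible. Consider the space of linear relations over $F^q$ among the elements of a basis of $A$. Its dimension is eventually constant, and from then on so is its reduced echelon basis. That basis therefore has entries in $\bF_Q$, so the space is zero. Hence the $\bF_Q$-linear map $A\otimes A'\to F$, $g\otimes g'\mapsto g(g')^q$, is injective for large $q$. This gives \eqref{mult}.

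Multiplying many copies of each $\cU_{V'}$, we obtain for every $\delta>0$ a family $\cU$ with $\rk_V(\cU)>0$ and $\rk_{V'}(\cU)\le\delta\rk_V(\cU)$ for all the other classes.

\smallskip
\emph{Step 3: counting components.} For each component of $Y'$ in $\cO$, choose a function that vanishes on all the other components but not on that one. Let $E_C$ contain the supports of these functions, and put $h(N)=\rk_V(E_N)$. The span of $E_{N+C}*\cU$ contains the product of each chosen function with $E_N*\cU$. So, for large $q$, \eqref{mult} gives
\begin{align*}
\rk_{Y'}(E_{N+C}*\cU)&\ge n_\cO(Y')\,h(N)\rk_V(\cU),\\
\rk_Y(E_{N+C}*\cU)&\le\big(n_\cO(Y)\,h(N+C)+O_N(\delta)\big)\rk_V(\cU),
\end{align*}
where the second line is obtained by summing over the components of $Y$. Letting $\delta\to0$, we get $n_\cO(Y)h(N+C)\ge c\,n_\cO(Y')h(N)$ for all $N$. Since $h$ grows polynomially, $\liminf_Nh(N+C)/h(N)=1$, and the lemma follows. \qed

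\subsection{Proof of Lemma \ref{Lemma_reduce}}

There is a subgroup $\Lambda\cong\bZ^r$ of $\Gamma$ such that the coordinate ring of $Y'$ is finite over $\overline\bQ[\Lambda]$. This is Noether normalization by monomials: given a non-zero relation, pass to the kernel of a homomorphism onto $\bZ$ that is injective on its support, and repeat.

The coordinate rings of $Y$, and of the union of the remaining components of $Y'$, are finitely generated torsion-free $\overline\bQ[\Lambda]$-modules. So they embed in free modules. We thus have a $\overline\bQ[\Lambda]$-linear map
\[
\iota:\overline\bQ[\Gamma]\to\overline\bQ[\Lambda]^{s}\oplus\overline\bQ[\Lambda]^{s'}
\]
whose kernel is the ideal of $Y'$, and whose first component has the ideal of $Y$ as its kernel. By generic flatness and generic reducedness, for large $p$ it reduces to a map $\iota_p$ with the same properties for $Y_p'$ and $Y_p$.

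Order the monomials $(\gamma,j)\in\Lambda\times\{1,\dots,s+s'\}$ first by $j$, a smaller index giving a larger monomial, and then by a translation-invariant order on $\Lambda$. Let $\lm(W)$ be the set of leading monomials of a subspace $W$. If $W$ has finite dimension, then $\dim W=|\lm(W)|$. Let $W$ and $W_p$ be the spans of $\iota(S)$ and $\iota_p(S)$. Their sets of leading monomials have $\Lambda$-invariant laws. Put
\[
\theta_j=\bP\big((1,j)\in\lm(W)\big),\qquad\theta_{j,p}=\bP\big((1,j)\in\lm(W_p)\big).
\]
Since $Y$ controls $Y'$, we have $\theta_j=0$ for $j>s$. Any given element of $W$ reduces, for large $p$, to an element of $W_p$ with the same leading monomial. So Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{p\to\infty}\theta_{j,p}\ge\theta_j.
\end{equation}

We also have
\begin{equation}\label{total}
\sum_j\theta_{j,p}\le\sum_j\theta_j.
\end{equation}
To see this, fix $p$ and $\delta>0$. Choose a finite $E\subset\Gamma$ such that, for each $j$, the monomial $(1,j)$ leads an element of the span of $\iota_p(S\cap E)$ with probability at least $\theta_{j,p}-\delta$. For a large box $B\subset\Lambda$, the span of $\iota_p(S\cap EB)$ then has expected dimension at least $|B|\sum_j(\theta_{j,p}-\delta)$. Reduction does not increase rank, so the same holds for the span of $\iota(S\cap EB)$. The latter is a subspace of $W$ supported on a box of size $(1+o(1))|B|$, so its expected dimension is at most $(1+o(1))|B|\sum_j\theta_j$. This proves \eqref{total}. Together with \eqref{fatou}, it shows that
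\[
\theta_p^*:=\sum_{j>s}\theta_{j,p}\longrightarrow0.
\]

Finally, let $\cU$ be a family with coefficients in $\overline\bF_p^{\,n}$ that is independent on $Y_p'$. Let $L$ be the span of its image under $\iota_p$, and let $L_S\subset L$ be spanned by the members with $\gamma_i\in S$. Then $\bE\dim L_S=\eps\dim L$. The kernel of restriction to $Y_p$ on $L_S$ lies in $L\cap R^n$, where $R$ consists of the elements of $W_p$ whose first $s$ coordinates vanish.

Extend the order to $n$-tuples by first comparing the position in $\{1,\dots,n\}$. Each monomial then lies in $\lm(R^n)$ with probability at most $\theta_p^*$. Since $L$ is not random,
\[
\bE\dim(L\cap R^n)\le\bE\,|\lm(L)\cap\lm(R^n)|\le\theta_p^*\dim L.
\]
Therefore $\rk_{Y_p}(\cU)\ge(\eps-\theta_p^*)\rk_{Y_p'}(\cU)$. The same bound follows for every family, by passing to a subfamily that is a basis on $Y_p'$. \qed

\end{document}
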